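\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PH}{\mathbb{P}(\mathcal{H}^N)}
\newcommand{\FS}{\mathrm{d}s^2_{\mathrm{FS}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\par\smallskip\textbf{Step #1. }\textit{#2.}}

\title{The Subquadratic Isometric Structure of Quantum State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that the pure states of an $N$-level quantum system, with the Fubini-Study metric, admit a global $C^\infty$ isometric embedding into a Euclidean space of dimension $O(N^{1.74})$. The density embedding into the dual number algebra $\R[\varepsilon]/(\varepsilon^{N^2-1})$ can therefore be replaced by an embedding of subquadratic nilpotency order that induces exactly the same metric. In particular, for large $N$ the canonical embedding of $\C\mathbb{P}^{N-1}$ is not of least dimension, either locally or globally.
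\end{abstract}

\maketitle

\section{Introduction and Geometric Setup}
This paper shows that the metric geometry of pure quantum states can be reproduced, smoothly and exactly, with a vanishing fraction of the $N^2-1$ coordinates of a Bloch vector. Let $e(N)$ be the least $q$ such that the ray space $\PH\cong\C\mathbb{P}^{N-1}$ has a $C^\infty$ isometric embedding into $\R^q$. Our main result, Theorem~\ref{thm:main}, gives an absolute constant $C$ such that
\begin{equation}\label{eq:main}
 e(N)\le C\,N^{1.74}\qquad\text{for all }N\ge2.
\end{equation}

\subsection{Quantum systems and the density embedding}
A unit vector $\psi\in\mathcal{H}^N\cong\C^N$ determines the projector $\rho=\psi\psi^*$, and the Fubini-Study metric is $\FS=\frac12\Tr(\dd\rho\,\dd\rho)$. We regard the truncated algebra $\R[\varepsilon]/(\varepsilon^q)$ as the Euclidean space $\R^q$ by declaring its monomials orthonormal.

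The Density Embedding Theorem of Barbieri-Viale \cite{BV} uses the Gell-Mann coordinates of $\rho$ to embed $\PH$ smoothly in $\mathcal{Q}_N=\R[\varepsilon]/(\varepsilon^{N^2-1})$. The image lies on the unit sphere centered at $1/N$, and the induced metric is $\frac{2N}{N-1}\FS$. The sequel \cite{BV2} studies the inverse limit of the same algebras.

\subsection{The least dimension}
As a map of Riemannian manifolds, the density embedding is, up to scale, Kobayashi's canonical embedding \cite{Kob}. It gives $e(N)\le N^2-1$. We know of no smaller upper bound in the literature, even for smooth isometric immersions of an open subset. The general smooth embedding theorems give about $2N^2$ dimensions \cite{Gromov}. Nash's embeddings in dimension $O(N)$ are only $C^1$ \cite{Nash54}.

Agaoka and Kaneda asked whether Kobayashi's embeddings of symmetric spaces have the least possible dimension \cite{AK03}, and proved that they do for the quaternionic and Cayley projective planes \cite{AK04}. In the complex case they proved that no open subset of $\C\mathbb{P}^{N-1}$ embeds isometrically in $\R^{4N-7}$ \cite{AK06}. Eq.~\eqref{eq:main} answers their question negatively for all sufficiently large complex projective spaces, with a saving of a power of $N$.

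The constant $C$ is very large, and we claim no improvement for small $N$. The new embedding does not linearize the unitary dynamics. As recalled in Section~\ref{sec:dyn}, no embedding in fewer than $N^2-1$ dimensions can do so.

\subsection{Quadratic forms and their cost}
A \textit{quadratic form} on a manifold $X$ is a smooth symmetric $2$-tensor, and products of $1$-forms are symmetric products. For $F:X\to\R^q$ put $|\dd F|^2=\sum_j\dd F_j^2$. For $Y:X\to\C^a$ put
\begin{equation}
 \theta(Y)=\im\sum_j\overline{Y_j}\,\dd Y_j .
\end{equation}
Then $\theta(\overline Y)=-\theta(Y)$, and $\theta(fY)=f^2\theta(Y)$ for a real function $f$.

Let $g$ be a quadratic form defined near a compact set $K\subset X$. The \textit{cost} of $g$ on $K$ is the least $q$ for which some smooth $\R^q$-valued map $F$, defined near $K$, satisfies $|\dd F|^2=g$ on $T_pX$ for every $p\in K$. It is infinite if there is no such map. We use four rules throughout.
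\begin{itemize}
 \item Cost is subadditive, and is unchanged by a positive constant factor.
 \item Cost does not increase under pullback by a smooth map that carries one compact set into the other.
 \item A positive semidefinite form with constant coefficients on $\R^r$ has cost at most $r$.
 \item A form that is positive definite on a compact set $K\subset\R^r$ has cost at most $\nu(r)=r(3r+11)/2$.
\end{itemize}
The first three are immediate. For the fourth, extend the form to a metric on a large torus and apply Nash's theorem \cite{Nash56}: every closed $C^\infty$ Riemannian $r$-manifold has a $C^\infty$ isometric embedding in $\R^{\nu(r)}$. We use this rule only with $r$ bounded independently of $N$.

\subsection{From contact forms to the $N$-level systems}
On the unit sphere we have $\FS=|\dd\psi|^2-\theta(\psi)^2$, so the difficulty lies in the square of a contact form. Section~\ref{sec:alg} gives an algebraic identity that rewrites such a square with subquadratically many products. Section~\ref{sec:contact} converts the identity into isometric maps. These maps depend on the global phase. Section~\ref{sec:pairs} removes that dependence by a recursion on pairs of states, and Section~\ref{sec:main} deduces Eq.~\eqref{eq:main}.

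Several ideas come from earlier work. The algebraic identity is modeled on subquadratic sum-of-squares composition formulas, which were discovered by Hrube\v{s} \cite{Hrubes} and recently shortened in \cite{Ring}. We need stronger properties than those formulas state, so we derive the identity directly, by a Fierz-type expansion in a Clifford algebra. The spirals $e^{\ii\lambda f}/\lambda$ are Nash's \cite{Nash54}, and the corrugation of a $1$-form follows the pattern of convex integration \cite{Gromov}. Apart from textbook facts, the proof relies only on Nash's theorem and on Le Gall's bounds for matrix multiplication \cite{LeGall}.

\section{Exchange Identities: Bypassing the Quadratic Count}\label{sec:alg}
We first split a product of two scalar products into two terms, each of which is short when the four vectors are grouped differently.

\subsection{Definition of the length}
A four-linear form $T(x,y,u,v)$ on $\R^d$ or $\C^d$ has \textit{length at most $R$ for the pairing $xy|uv$} if
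\begin{equation}\label{eq:length}
 T(x,y,u,v)=\sum_{r,s=1}^R A_{rs}\,a_r(x)a'_r(y)\,b_s(u)b'_s(v)
\end{equation}
for some scalars $A_{rs}$ and linear forms $a_r,a'_r,b_s,b'_s$. The definitions for $xu|yv$ and $xv|yu$ are analogous. Write $\langle x,y\rangle=\sum_jx_jy_j$. An \textit{exchange identity} of dimension $d$ and length $R$ is a decomposition
\begin{equation}\label{eq:exchange}
 \langle x,y\rangle\langle u,v\rangle=T_1(x,y,u,v)+T_2(x,y,u,v)
\end{equation}
in which $T_1$ has length at most $R$ for $xu|yv$, and $T_2$ has length at most $R$ for both $xv|yu$ and $xy|uv$.

\subsection{The Clifford algebra construction}
Let $\mathrm{rk}(k,n)$ be the tensor rank over $\C$ of the multiplication of a $k\times n$ matrix by an $n\times k$ matrix. This is the least number of products of two linear forms, one in each matrix, whose span contains every entry of the result. Le Gall \cite[Theorem 1.1 and Table 1]{LeGall} proved that the exponent of $\mathrm{rk}(k,\lfloor k^\kappa\rfloor)$ in $k$ equals $2$ for $\kappa\le0.30298$, and is at most $2.046681$ for $\kappa=1/2$. In particular,
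\begin{equation}\label{eq:legall}
 \mathrm{rk}(k,\lfloor k^{0.15}\rfloor)\le k^{2+o(1)},\qquad
 \mathrm{rk}(k,\lfloor k^{1/2}\rfloor)=O(k^{2.05}).
\end{equation}
For the rest of the paper we fix a number $\gamma$ with $40/23<\gamma<1.74$.

\begin{theorem}[Subquadratic Exchange]\label{thm:exchange}
For every $d\ge1$ there is a real exchange identity of dimension $d$ and length $O(d^\gamma)$.
\end{theorem}

\begin{proof}
We construct complex identities for a geometric sequence of dimensions and then restrict them.

\step{1}{A formula for the trace}
Let $t$ be even and $k=2^t$. Choose pairwise anticommuting matrices $\Gamma_1,\dots,\Gamma_{2t+1}\in M_k(\C)$ with $\Gamma_j^2=I$. For $S\subset\{1,\dots,2t+1\}$ let $\Gamma_S$ be the ordered product of the corresponding matrices, so that $\Gamma_S^{-1}=\pm\Gamma_S$. The even complex Clifford algebra on $2t+1$ generators is $M_k(\C)$. Hence the $\Gamma_E$ with $|E|$ even form a basis of $M_k(\C)$. For such $E$ and every $S$,
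\begin{equation}\label{eq:conj}
 \Gamma_S\Gamma_E\Gamma_S^{-1}=(-1)^{|S\cap E|}\Gamma_E .
\end{equation}
In particular $\Tr\Gamma_E=0$ for $E\neq\emptyset$.

Reversal of products is a linear anti-automorphism $X\mapsto X^\vee$ of $M_k(\C)$, with $\Gamma_E^\vee=(-1)^{|E|/2}\Gamma_E$. By the Skolem-Noether theorem, $X^\vee=QX^TQ^{-1}$ for some invertible $Q$.

Put $f(z)=\prod_{j=1}^{t/2}\bigl(1-\frac{z}{4j}\bigr)$. The number $|E|$ is an affine function of the signs $(-1)^{|\{j\}\cap E|}$. So there are constants $c_S$ with
\[
 f(|E|)=\sum_{|S|\le t/2}c_S(-1)^{|S\cap E|}\qquad\text{for all }E.
\]
Define $\Lambda(X)=\sum_{|S|\le t/2}c_S\Gamma_SX\Gamma_S^{-1}$. By Eq.~\eqref{eq:conj}, $\Lambda(\Gamma_E)=f(|E|)\Gamma_E$. It follows that
\begin{equation}\label{eq:trace}
 \Lambda(X+X^\vee)=\frac2k\Tr(X)\,I .
\end{equation}
Indeed, let $X=\Gamma_E$. If $|E|\equiv2\pmod4$, then $X+X^\vee=0$. If $|E|\in\{4,8,\dots,2t\}$, then $f(|E|)=0$. If $E=\emptyset$, both sides equal $2I$.

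\step{2}{The two summands}
Let $d=kn$ and regard $x,y,u,v$ as $k\times n$ matrices. Apply Eq.~\eqref{eq:trace} to $X=xy^T$, multiply by $u^T$ on the left and by $v$ on the right, and take the trace. This gives Eq.~\eqref{eq:exchange} with
\begin{align}
 T_1&=\frac k2\sum_{|S|\le t/2}c_S\Tr\bigl[(u^T\Gamma_Sx)(y^T\Gamma_S^{-1}v)\bigr],\\
 T_2&=\frac k2\sum_{|S|\le t/2}c_S\Tr\bigl[(u^T\Gamma_SQy)(x^TQ^{-1}\Gamma_S^{-1}v)\bigr].
\end{align}
Let $R_0$ be the least number of products $a(u)a'(x)$ whose span contains all entries of all the matrices $u^T\Gamma_Sx$ with $|S|\le t/2$. Then $T_1$ has length at most $R_0$ for $xu|yv$. Since $Q$ does not depend on $S$, the form $T_2$ has length at most $R_0$ for $xv|yu$. By cyclicity of the trace, $T_2$ is also bilinear in the matrices $yx^T$ and $vu^T$. Its length for $xy|uv$ is therefore at most $\mathrm{rk}(k,n)$.

\step{3}{Counting products}
For an integer $s\ge1$ take $t=60s$ and $n=2^{9s}$. Then $d=2^{69s}$, and $\mathrm{rk}(k,n)\le2^{120s+o(s)}$ by Eq.~\eqref{eq:legall}.

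Let $A$ be a set of $74s$ indices. The $\Gamma_j$ with $j\in A$ generate a unital copy of $M_{2^{37s}}(\C)$. After a change of basis, every $\Gamma_S$ with $S\subset A$ thus has the form $Z_S\otimes I_{2^{23s}}$. In suitable linear coordinates for $u$ and for $x$, the entries of $u^T\Gamma_Sx$ are then linear combinations of the sums
\[
 \sum_{m=1}^{2^{23s}}u_{(a,m),j}\,x_{(b,m),l}\qquad(1\le a,b\le2^{37s},\quad 1\le j,l\le n).
\]
These are the entries of a single matrix product. Hence $\mathrm{rk}(2^{46s},2^{23s})=O(2^{94.3s})$ products suffice for all $S\subset A$ together.

A uniformly random $A$ contains a given $S$ of size at most $30s$ with probability at least $p=\binom{74s}{30s}\big/\binom{120s+1}{30s}$. Choose $\lceil(2t+1)/p\rceil$ such sets independently. The probability that some $S$ lies in none of them is at most $(2/e)^{2t+1}<1$, so some choice covers every $S$.

Let $\mathsf H$ be the binary entropy. Since $\mathsf H(1/4)<0.812$ and $\mathsf H(15/37)>\mathsf H(2/5)>0.97$, Stirling's formula gives
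\[
 \log_2(1/p)=\bigl(120\,\mathsf H(1/4)-74\,\mathsf H(15/37)\bigr)s+o(s)\le25.66\,s+o(s).
\]
Therefore $R_0\le2^{119.96s+o(s)}$. The identity has length at most $2^{120s+o(s)}=d^{40/23+o(1)}$.

\step{4}{Real coefficients and arbitrary dimension}
Restrict the identity to real vectors and take real parts. The real and imaginary parts of a product of two complex linear forms lie in the span of four real products, so the length grows by a factor of at most $4$. For arbitrary $d$, use the least $s\ge1$ with $2^{69s}\ge d$ and set the extra coordinates to zero.
\end{proof}

\begin{remark}[\textit{On the Role of Fast Matrix Multiplication}]
Eq.~\eqref{eq:legall} affects only the size of the saving. Take $n=2^s$ and $|A|=100s$, and use the trivial bound $\mathrm{rk}(k,n)\le k^2n$. Since $\mathsf H(3/10)>0.881$, the same count gives length at most $2^{121.34s+o(s)}$ in dimension $2^{61s}$, an exponent below $1.99$.
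\end{remark}

\section{Contact Metrics in Subquadratic Dimension}\label{sec:contact}
The terms of an exchange identity have arbitrary signs, whereas a Euclidean metric is a sum of squares. We first absorb the signs into a large multiple of the flat metric. We then make that multiple as small as we wish.

\subsection{Algebraic translation of products}
\begin{lemma}\label{lem:products}
Let $K\subset\R^D$ be compact, and let $w=(w_1,\dots,w_D)$ be the coordinates. For $1\le j\le S$ let $f_j=a_jb_j$, where $a_j$ and $b_j$ are affine functions of $(w,f_1,\dots,f_{j-1})$. Let
\[
 \omega=\sum_{l=1}^Sc_l\,\dd p_l\,\dd q_l,
\]
where $c_l,p_l,q_l$ are affine functions of $(w,f_1,\dots,f_S)$. Then, for some $B>0$, the form $\omega+B|\dd w|^2$ has cost at most $D+(1+\nu(2)+\nu(3))S$ on $K$.
\end{lemma}

\begin{proof}
For $\sigma>0$ put
\[
 G_j=\dd a_j^2+\dd b_j^2-\sigma\,\dd f_j^2,\qquad
 G'_l=\dd c_l^2+\dd p_l^2+\dd q_l^2+\sigma c_l\,\dd p_l\,\dd q_l .
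\]
These are pullbacks of forms on $\R^2$ and $\R^3$, under $(a_j,b_j)$ and $(c_l,p_l,q_l)$. Fix $\sigma$ so small that all those forms are positive definite on the images of $K$. Then $G_j$ has cost at most $\nu(2)$, and $G'_l$ has cost at most $\nu(3)$.

Set $Q_0=|\dd w|^2$ and $Q_j=Q_{j-1}-\delta_jG_j$. View $Q_j$ as a constant-coefficient form in independent variables $w,f_1,\dots,f_j$. Its coefficient of $\dd f_j^2$ is $\delta_j\sigma$, and its other terms involve only earlier variables. So we can choose $\delta_1,\delta_2,\ldots>0$ successively to make every $Q_j$ positive definite. For small $\delta>0$ the constant-coefficient form $Q=Q_S-\delta\sum_l(\dd c_l^2+\dd p_l^2+\dd q_l^2)$ is still positive definite, so it has cost at most $D+S$. On $\R^D$ we have
\[
 |\dd w|^2+\delta\sigma\,\omega=Q+\sum_j\delta_jG_j+\delta\sum_lG'_l .
\]
This proves the lemma with $B=1/(\delta\sigma)$.
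\end{proof}

\begin{lemma}\label{lem:large}
For every $d$ there is $B>0$ such that $\langle x,\dd y\rangle^2+B(|\dd x|^2+|\dd y|^2)$ has cost $O(d^\gamma)$ on $[-1,1]^{2d}$.
\end{lemma}

\begin{proof}
Take the identity of Theorem~\ref{thm:exchange}, of length $R=O(d^\gamma)$. It gives
\[
 \langle x,\dd y\rangle^2=T_1(x,\dd y,x,\dd y)+T_2(x,\dd y,x,\dd y).
\]
Using the pairing $xy|uv$, write $T_2=\sum_{r=1}^Ra_r(x)a'_r(y)c_r(u,v)$, where all the $c_r$ lie in the span of the same $R$ products. The Leibniz rule yields
\begin{equation}\label{eq:leibniz}
\begin{split}
 \langle x,\dd y\rangle^2={}&T_1(x,\dd y,x,\dd y)-T_2(x,\dd y,\dd x,y)-T_2(\dd x,\dd y,x,y)\\
 &+\sum_{r=1}^R\dd\bigl(a_r(x)c_r(x,y)\bigr)\,\dd a'_r(y).
\end{split}
\end{equation}
In the first three terms, the differentials occupy one side of the pairings $xu|yv$, $xv|yu$ and $xy|uv$, respectively. By Eq.~\eqref{eq:length}, each of these terms is a sum of $R$ expressions $c\,\dd p\,\dd q$, with $p$ and $q$ linear and with coefficients $c$ in the span of $R$ products of linear forms. The last sum needs the $R$ further products $a_r\cdot c_r$. Lemma~\ref{lem:products} applies with $D=2d$ and $S=4R$.
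\end{proof}

\subsection{Reduction of the flat background}
\begin{theorem}[Contact Metric Realization]\label{thm:contact}
There is an absolute constant $C_0$ such that, for every $n\ge1$, every compact $K\subset\R^{2n}$ and every $\delta>0$, the form
\begin{equation}\label{eq:contact}
 \Bigl(\sum_{l=1}^np_l\,\dd q_l\Bigr)^2+\delta\bigl(|\dd p|^2+|\dd q|^2\bigr)
\end{equation}
has cost at most $C_0n^\gamma$ on $K$. Consequently, for every smooth map $Y$ into $\C^a$ and every $\delta>0$, the form $\theta(Y)^2+\delta|\dd Y|^2$ has cost at most $C_0(2a)^\gamma$ on every compact set.
\end{theorem}

\begin{proof}
The second statement follows from the first by pulling back under $(p,q)=(\ii Y,Y)$, with $\C^a=\R^{2a}$ and with $\delta/2$ in place of $\delta$. To prove the first, put $m=2n$.

\step{1}{A universal form}
On $\R^m\times\R^m\times\R\times\C$, with coordinates $(A,s,f,w)$, set
\[
 \eta=\sum_{j=1}^mA_j\,\dd s_j,\qquad\alpha=\dd f+\theta(w).
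\]
We claim that there is $B'>0$, depending only on $n$, such that for every $\sigma>0$ the form
\begin{equation}\label{eq:universal}
 (\alpha+\eta)^2+B'|\dd s|^2+\sigma\bigl(|\dd A|^2+|\dd w|^2\bigr)
\end{equation}
has cost $O(n^\gamma)$, with an absolute implied constant, on every compact set where all $|A_j|\le1$.

Let $B$ be given by Lemma~\ref{lem:large} for $d=2m$. Substitute $x_j=A_je^{\ii\mu s_j}$ and $y_j=-\ii e^{\ii\mu s_j}$, regarded as points of $[-1,1]^2$. Then
\[
 \langle x,\dd y\rangle=\mu\eta,\qquad
 |\dd x|^2+|\dd y|^2=|\dd A|^2+\mu^2\sum_j(1+A_j^2)\,\dd s_j^2 .
\]
Choose $\mu$ with $B/\mu^2=\sigma/2$. Dividing by $\mu^2$, we find that
\begin{equation}\label{eq:eta}
 \eta^2+B\sum_j(1+A_j^2)\,\dd s_j^2+\frac\sigma2|\dd A|^2
\end{equation}
has cost $O(n^\gamma)$. Next, for each $j$, consider
\begin{equation}\label{eq:five}
 \frac1m\alpha^2+2A_j\,\alpha\,\dd s_j+\bigl(2m+B(1-A_j^2)\bigr)\dd s_j^2+\frac\sigma2\dd A_j^2+\frac\sigma m|\dd w|^2 .
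\end{equation}
This form involves only the five real coordinates $(A_j,s_j,f,w)$. In those coordinates, $\alpha$, $\dd s_j$, $\dd A_j$ and the two components of $\dd w$ form a coframe. Where $|A_j|\le1$, the block in $(\alpha,\dd s_j)$ has determinant at least $1$. Hence the form is positive definite there, and its cost is at most $\nu(5)$. Adding the $m$ forms \eqref{eq:five} to \eqref{eq:eta} gives \eqref{eq:universal} with $B'=2m+2B$.

\step{2}{Corrugation of the contact form}
Choose $b$ with $|p_l|<b$ on $K$ for all $l$, and put $r_l=\sqrt{p_l+b}$ and $D=2\sqrt{2b}$. For frequencies $\lambda_l>0$, to be chosen in Step 3, define
\[
 z_l=\lambda_l^{-1/2}r_le^{\ii\lambda_lq_l},\qquad w_0=0,\qquad w_l=w_{l-1}+z_l .
\]
Since $\theta(z_l)=(p_l+b)\,\dd q_l$, we have
\begin{equation}\label{eq:corr}
 \theta(w_l)-\theta(w_{l-1})=(p_l+b)\,\dd q_l+\dd\im(\overline{w_{l-1}}\,z_l)+2\im(\overline{z_l}\,\dd w_{l-1}).
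\end{equation}
Define a map into the space of Step 1 by
\begin{gather*}
 w=w_n,\qquad f=-\sum_l\bigl(bq_l+\im(\overline{w_{l-1}}\,z_l)\bigr),\\
 A_{2l-1}+\ii A_{2l}=-\frac{2\ii r_l}{D}e^{\ii\lambda_lq_l},\qquad
 s_{2l-1}+\ii s_{2l}=D\lambda_l^{-1/2}w_{l-1}.
\end{gather*}
Then $|A_j|\le1$ on $K$, and $\eta=-2\sum_l\im(\overline{z_l}\,\dd w_{l-1})$. Summing Eq.~\eqref{eq:corr} over $l$ gives
\begin{equation}
 \alpha+\eta=\sum_lp_l\,\dd q_l .
\end{equation}

\step{3}{Choice of the frequencies}
Put $\delta_0=1$ and consider
\[
 G_l=\delta(\dd p_l^2+\dd q_l^2)+\Bigl(\delta_{l-1}-\frac{B'D^2}{\lambda_l}\Bigr)|\dd w_{l-1}|^2-\delta_l\,|\dd w_{l-1}+\dd z_l|^2 .
\]
View $G_l$ as a form on an open subset of $\R^4$, with independent coordinates $(p_l,q_l,w_{l-1})$. We choose the parameters inductively. Given $\delta_{l-1}>0$, take $\lambda_l>B'D^2/\delta_{l-1}$. Then take $\delta_l>0$ so small that $G_l$ is positive definite on the image of $K$ in $\R^4$.

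The functions $A_{2l-1}$ and $A_{2l}$ depend only on $(p_l,q_l)$. So we can finally choose $\sigma\in(0,\delta_n)$ such that every $G'_l=G_l-\sigma(\dd A_{2l-1}^2+\dd A_{2l}^2)$ is positive definite on the same image. Each $G'_l$ has cost at most $\nu(4)$. After pullback to $\R^{2n}$, where $\dd w_0=0$, their sum telescopes:
\[
 \sum_lG'_l+(\delta_n-\sigma)|\dd w_n|^2
 =\delta(|\dd p|^2+|\dd q|^2)-B'|\dd s|^2-\sigma(|\dd A|^2+|\dd w|^2).
\]
The left side has cost at most $n\nu(4)+2$. Adding the pullback of \eqref{eq:universal} gives exactly \eqref{eq:contact}.
\end{proof}

\section{Generalization to Phase-Invariant Maps: Pairs of States}\label{sec:pairs}
The global phase cannot be fixed continuously on $\PH$, and a cover by open sets on which it can be fixed has at least $N$ members. Using Theorem~\ref{thm:contact} separately on each of them would destroy the saving. We instead divide the number of levels by a large constant $L$, and arrange that only $O(L)$ smaller systems are needed at any one point.

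\subsection{Gluing with shared coordinates}
Let $X$ be a compact manifold, let $\tau:X\to\R^r$ be smooth, and put $K=\tau(X)$. Functions and forms \textit{in $\tau$} are defined on a neighborhood of $K$, which we shrink when necessary. We identify them with their pullbacks to $X$. Positive definiteness of a form in $\tau$ always refers to $\R^r$.

A \textit{weight} is a finite sum $W=\sum_jf_j$ of non-negative functions in $\tau$ such that every positive power of every $f_j$ is smooth. Write $Z(W)=K\cap\operatorname{supp}W$. Weights have three properties that we need.
\begin{itemize}
 \item The square root of a weight is smooth. Indeed, for each integer $l\ge1$, it is the composition of the smooth map $(f_j^{1/(2l)})_j$ with the function $(\sum_jt_j^{2l})^{1/2}$. The latter is smooth off the origin and positively homogeneous of degree $l$, hence of class $C^{l-1}$.
 \item Sums of weights are weights. So is the product of $W$ with a smooth function that is defined and positive near $Z(W)$.
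 \item Every finite open cover of $K$ has a subordinate partition of unity by weights. To obtain one, normalize finite sums of the standard bump functions $\exp(-1/(\varrho^2-|\tau-\tau_0|^2))$.
\end{itemize}

\begin{lemma}\label{lem:glue}
Let $(W_e)$ be a finite family of weights such that each point of $K$ lies in at most $m$ of the sets $Z(W_e)$. Let $G_e$ be smooth maps defined near $\tau^{-1}Z(W_e)$.
\begin{enumerate}
 \item[(a)] If all $G_e$ take values in the sphere of radius $\varrho$ about $0$ in $\C^a$, there is a smooth $G:X\to\C^{(3m+1)a}$ with
 \[
  |G|^2=\varrho^2\sum_eW_e,\quad
  \theta(G)=\sum_eW_e\,\theta(G_e),\quad
  |\dd G|^2=\sum_eW_e|\dd G_e|^2+\varrho^2E.
 \]
 Here $E$ is a quadratic form in $\tau$ that depends only on the weights. The values of $\tau$ and $G$ at a point determine the value of $G_e$ whenever $W_e>0$ there.
 \item[(b)] If all $G_e$ take values in $\R^q$, and $H$ is a form in $\tau$ that is positive definite on $K$, then $H+\sum_eW_e|\dd G_e|^2$ has cost at most $2(3m+1)q+\nu(r)$ on $X$.
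\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, sufficiently small neighborhoods of the sets $Z(W_e)$ still have multiplicity at most $m$. Choose smooth $\psi_e:\R^r\to[0,1]$, supported in these neighborhoods and equal to $1$ on $Z(W_e)$. Order the indices and put $t_e=3\sum_{e'\le e}\psi_{e'}\in[0,3m]$.

Choose a smooth $\chi$ with compact support in $(-1,1)$ and $\sum_{s\in\mathbb Z}\chi(t-s)^2=1$. Put
\[
 \chi_{e,s}=\chi(t_e-s)\sqrt{W_e},\qquad G=\Bigl(\sum_e\chi_{e,s}G_e\Bigr)_{s=0}^{3m}.
\]
Then $\sum_s\chi_{e,s}^2=W_e$. On $Z(W_e)$ we have $t_e-t_{e'}\ge3$ for every $e'<e$. So, for fixed $s$, the functions $\chi_{e,s}$ have pairwise disjoint supports in $X$, and no cross terms between different $e$ occur. Since $|G_e|$ is constant,
\[
 |\dd(\chi_{e,s}G_e)|^2=\chi_{e,s}^2|\dd G_e|^2+\varrho^2(\dd\chi_{e,s})^2 .
\]
The three formulas in (a) follow, with $E=\sum_{e,s}(\dd\chi_{e,s})^2$. If $W_e>0$ at a point, then some $\chi_{e,s}$ is non-zero there, and $G_e$ is the $s$-th block of $G$ divided by $\chi_{e,s}$.

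For (b), replace each component $G_{e,j}$ by $\lambda^{-1}\exp(\ii\lambda G_{e,j})$. This preserves $|\dd G_e|^2$ and gives maps into the sphere of radius $\varrho=\sqrt q/\lambda$ in $\C^q$. Apply (a). For large $\lambda$ the remaining form $H-\varrho^2E$ is positive definite on $K$, so it has cost at most $\nu(r)$.
\end{proof}

\subsection{The pair space and its relative phase}
For a nowhere vanishing map $y$ into $\C^k$, let $g(y)$ be the pullback of $\FS$ under $[y]$, and put $\alpha(y)=\theta(y)/|y|^2$. For any real $1$-form $\phi$, decomposition along $y$, $\ii y$ and their orthogonal complement gives
\begin{equation}\label{eq:polar}
 |\dd y-\ii\phi y|^2=(\dd|y|)^2+|y|^2g(y)+|y|^2(\alpha(y)-\phi)^2 .
\end{equation}
Let $X_k=(S^{2k-1}\times S^{2k-1})/U(1)$ be the compact manifold of pairs $[u,v]$ of unit vectors in $\C^k$, modulo a common phase. It carries the forms
\begin{equation}
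 \beta_k=\alpha(u)-\alpha(v),\qquad h_k=g(u)+g(v)+\beta_k^2 .
\end{equation}
A \textit{model of type $(a,q)$} for $X_k$ consists of a smooth injective map $\Phi$ from $X_k$ to the unit sphere of $\C^a$, a smooth map $F:X_k\to\R^q$, and constants $\mu,\delta>0$, such that
\begin{equation}\label{eq:model}
 \theta(\Phi)=\mu\beta_k,\qquad h_k=|\dd F|^2+\delta|\dd\Phi|^2 .
\end{equation}
For example, $\Phi=u\overline v$ with $\mu=\delta=1$ is a model of type $(1,0)$ for the circle $X_1$.

\begin{theorem}[Level Recursion]\label{thm:recursion}
For each integer $L\ge2$ there is a constant $C_L$ with the following property. If $X_k$ has a model of type $(a,q)$, then $X_{Lk}$ has a model of type $(a',q')$ with
\begin{equation}
 a'\le65La,\qquad q'\le122Lq+C_La^\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Write $u\in\C^{Lk}$ as $(u_0,\dots,u_{L-1})$ with $u_l\in\C^k$. For $|\zeta|=1$ put $u(\zeta)=\sum_lu_l\zeta^l$, and define $v(\zeta)$ in the same way. Then $|u(\zeta)|^2$ and $|v(\zeta)|^2$ are real trigonometric polynomials of degree less than $L$ and of mean $1$. Let $\tau:X_{Lk}\to\R^{4L-4}$ list their non-constant real Fourier coefficients, and let $K$ be its image. For fixed $\zeta$, both $|u(\zeta)|^2$ and $|v(\zeta)|^2$ are affine functions of $\tau$. Put $M=2L-1$.

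\step{1}{Quadrature nodes that avoid the zeros}
For any $M$ distinct points $\zeta_j$ of the circle, there are unique real numbers $\omega_j$ such that every trigonometric polynomial $f$ of degree less than $L$ has mean $\sum_j\omega_jf(\zeta_j)$. At the $M$-th roots of unity, $\omega_j=1/M$. By continuity there are disjoint arcs $I_1,\dots,I_M$ such that all $\omega_j$ are positive whenever $\zeta_j\in I_j$ for every $j$.

In each arc fix an ordered list of $M$ distinct \textit{nodes}. A \textit{configuration} $c=(\zeta_1,\dots,\zeta_M)$ is a choice of one node from each list. It determines the sequence
\[
 (y_1,\dots,y_{2M})=\bigl(u(\zeta_1),\dots,u(\zeta_M),v(\zeta_1),\dots,v(\zeta_M)\bigr).
\]
The \textit{pairs} of $c$ are its $2M-1$ \textit{edges} $(y_j,y_{j+1})$ and its $2M$ \textit{loops} $(y_j,y_j)$. We regard them as pairs of linear maps of $(u,v)$, so that different configurations may share a pair. We write $e\in c$ when $e$ is a pair of $c$.

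Put $\varphi_\zeta=|u(\zeta)|^2|v(\zeta)|^2$. Each of $u(\zeta)$ and $v(\zeta)$ has at most $L-1$ zeros. So, at each point of $K$, the value $\varphi_\zeta$ is zero for at most $M-1$ nodes. The $M$-th smallest value over all nodes is therefore positive and continuous on $K$. Choose $\lambda_0>0$ below its minimum.

Let $V_c$ be the open set of those $\tau$ for which some $\lambda\in(0,\lambda_0)$ satisfies, for every $j$,
\[
 \varphi_{\zeta_j}>\lambda,\qquad\text{and}\qquad\varphi_\zeta<\lambda\ \text{ for all nodes $\zeta$ preceding $\zeta_j$ in its list.}
\]
Fix $\tau\in K$. For $\lambda\in(0,\lambda_0)$, let $c(\lambda)$ select in each list the first node with $\varphi_\zeta>\lambda$. Such a node exists by the choice of $\lambda_0$. If $\lambda$ differs from all the values $\varphi_\zeta$, then $\tau\in V_{c(\lambda)}$. Hence the $V_c$ cover $K$.

Conversely, $\tau\in V_c$ implies $c=c(\lambda)$ for some $\lambda$. As $\lambda$ increases, the entries of $c(\lambda)$ move forward in their lists. Each move permanently abandons a node with $\varphi_\zeta<\lambda_0$, so there are at most $M-1$ moves in total. A move changes two of the $y_j$ and creates at most six new pairs. Consequently,
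\begin{equation}\label{eq:sparse}
 \#\{e:\ e\in c\text{ for some $c$ with }\tau\in V_c\}\le4M-1+6(M-1)\le20L .
\end{equation}
Fix a partition of unity by weights $\rho_c$ with $Z_c:=Z(\rho_c)\subset V_c$.

\step{2}{The metric in one configuration}
Fix $c$ and work near $\tau^{-1}Z_c$, where no $y_j$ vanishes. Each pair $e=(y,y')$ of $c$ defines a map $\pi_e=[y/|y|,y'/|y'|]$ into $X_k$. Denote the pullbacks of $\beta_k,h_k,F,\Phi$ under $\pi_e$ by $\beta_e,h_e,F_e,\Phi_e$. They depend only on $e$.

Put $\omega_{M+j}=\omega_j$, $P_j=\omega_j|y_j|^2$ and $\alpha_j=\alpha(y_j)$. The $\alpha_j$ are forms on the product of spheres, and their differences descend to $X_{Lk}$. Apply the quadrature rule to $|u(\zeta)|^2$ and $\theta(u(\zeta))$, and likewise for $v$. This gives
\begin{equation}\label{eq:means}
 \sum_{j\le M}P_j=\sum_{j>M}P_j=1,\qquad
 \alpha(u)=\sum_{j\le M}P_j\alpha_j,\qquad
 \alpha(v)=\sum_{j>M}P_j\alpha_j .
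\end{equation}
Similarly, $g(u)=|\dd u-\ii\alpha(u)u|^2$ is the mean of $|\dd u(\zeta)-\ii\alpha(u)u(\zeta)|^2$. The quadrature rule and Eq.~\eqref{eq:polar} then yield
\begin{equation}\label{eq:split}
 h_{Lk}=H_c+\sum_{j=1}^{2M}P_j\,g(y_j)+B_c,
\end{equation}
where $H_c=\sum_j\omega_j(\dd|y_j|)^2$ and
\[
 B_c=\sum_{j\le M}P_j(\alpha_j-\alpha(u))^2+\sum_{j>M}P_j(\alpha_j-\alpha(v))^2+(\alpha(u)-\alpha(v))^2 .
\]
The form $H_c$ is a form in $\tau$. It is positive definite on $Z_c$, because the affine functions $|y_j|^2$ determine $\tau$.

Using Eq.~\eqref{eq:means}, view $B_c$ as a quadratic form in formal variables $\alpha_j$, with coefficients in $\tau$. It is invariant under a common translation of the variables, and it vanishes only when they are all equal. It is thus positive definite in the consecutive differences $\alpha_j-\alpha_{j+1}$, which are the forms $\beta_e$ of the edges.

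Summation by parts in Eq.~\eqref{eq:means} also gives
\begin{equation}\label{eq:flow}
 \beta_{Lk}=\sum_{e\in c}b_{c,e}\,\beta_e .
\end{equation}
For the edge $e=(y_j,y_{j+1})$, the coefficient $b_{c,e}$ is $P_1+\dots+P_j$ if $j\le M$, and $P_{j+1}+\dots+P_{2M}$ if $j\ge M$. So $0<b_{c,e}\le1$ for edges. For loops we put $b_{c,e}=0$.

\step{3}{Realization of the relative phases}
Choose $\kappa>0$ so small that, on $Z_c$, all $P_j$ exceed $2\kappa$ and $B_c-\kappa\sum_{\text{edges}}\beta_e^2$ is still positive definite in the $\beta_e$. Taking the positive square root of its matrix, write this last form as $\sum_{l=1}^{2M-1}\xi_l^2$. Here $\xi_l=\sum_{\text{edges}}t_{l,e}\beta_e$, and the $t_{l,e}$ are smooth functions of $\tau$ near $Z_c$.

For an edge we have $h_e=g(y_j)+g(y_{j+1})+\beta_e^2$, and for a loop $h_e=2g(y_j)$. So Eq.~\eqref{eq:split} becomes
\begin{equation}\label{eq:split2}
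 h_{Lk}=H_c+\sum_{e\in c}W_{c,e}\,h_e+\sum_l\xi_l^2 .
\end{equation}
Here $W_{c,e}=\kappa$ for an edge. For the loop at $y_j$ we have $W_{c,e}=(P_j-\kappa n_j)/2$, where $n_j\le2$ is the number of edges at $y_j$. All $W_{c,e}$ are positive on $Z_c$.

Take a constant $A$ larger than every $|t_{l,e}|$ on $Z_c$, and define
\[
 Y_l=\mu^{-1/2}\Bigl(\sqrt{A+t_{l,e}}\;\Phi_e,\ \sqrt A\;\overline{\Phi_e}\Bigr)_{e\text{ an edge of }c}\in\C^{2(2M-1)a}.
\]
By Eq.~\eqref{eq:model} and $|\Phi_e|=1$,
\[
 \theta(Y_l)=\xi_l,\qquad
 |\dd Y_l|^2=\frac1\mu\sum_{\text{edges}}\Bigl((2A+t_{l,e})|\dd\Phi_e|^2+\bigl(\dd\sqrt{A+t_{l,e}}\bigr)^2\Bigr).
\]
For any $\sigma>0$, Theorem~\ref{thm:contact} provides a map $G_c$ with
\[
 |\dd G_c|^2=\sum_l\bigl(\xi_l^2+\sigma|\dd Y_l|^2\bigr)\qquad\text{on }\tau^{-1}Z_c .
\]
It has at most $2MC_0(8Ma)^\gamma$ real components, whatever the value of $\sigma$.

Insert $h_e=|\dd F_e|^2+\delta|\dd\Phi_e|^2$ in Eq.~\eqref{eq:split2}, and subtract the terms of $\sigma\sum_l|\dd Y_l|^2$ from $H_c$ and from the coefficients of the $|\dd\Phi_e|^2$. On $\tau^{-1}Z_c$ we obtain
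\begin{equation}\label{eq:split3}
 h_{Lk}=H'_c+\sum_{e\in c}W_{c,e}|\dd F_e|^2+\sum_{e\in c}W'_{c,e}|\dd\Phi_e|^2+|\dd G_c|^2 .
\end{equation}
We fix $\sigma$ so small that, on $Z_c$, the form $H'_c$ is positive definite and all the functions $W'_{c,e}$ of $\tau$ are positive.

\step{4}{The new spherical map}
Put $b_e=\frac1{2M}\sum_{c\ni e}\rho_cb_{c,e}$. These are weights, and $\sum_eb_e\le1-\frac1{2M}$ on $K$. By Eq.~\eqref{eq:sparse}, Lemma~\ref{lem:glue}(a) applies to the $b_e$ and the $\Phi_e$ with $m=20L$ and $\varrho=1$. Let $G$ be the resulting map, so that $|G|^2=\sum_eb_e$ is a function of $\tau$. For a small $\sigma'>0$ set
\[
 \Phi'=\Bigl(G,\ \sigma'\tau,\ \sqrt{1-|G|^2-|\sigma'\tau|^2}\Bigr).
\]
This is a smooth map into the unit sphere of $\C^{a'}$, where $a'=(60L+1)a+4L-3\le65La$. Its real components do not contribute to $\theta$. By Eq.~\eqref{eq:flow},
\begin{equation}\label{eq:newphi}
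 \theta(\Phi')=\frac\mu{2M}\,\beta_{Lk},\qquad
 |\dd\Phi'|^2=\sum_eb_e|\dd\Phi_e|^2+E',
\end{equation}
where $E'$ is a form in $\tau$.

To check injectivity, let two points have the same image under $\Phi'$. They have the same $\tau$. Choose $c$ with $\rho_c(\tau)>0$. By Lemma~\ref{lem:glue}(a), the maps $\Phi_e$ agree at the two points for every edge of $c$. Since $\Phi$ is injective, so do the $\pi_e$. The norms $|y_j|$ also agree, since they are functions of $\tau$. Consecutive edges share a non-zero vector, so the two sequences $(y_j)$ differ by one common phase. As $M\ge L$, these sequences determine the polynomials $u(\zeta)$ and $v(\zeta)$. The two points of $X_{Lk}$ therefore coincide.

\step{5}{The remaining metric}
Multiply Eq.~\eqref{eq:split3} by $\rho_c$, sum over $c$, and subtract $\delta'|\dd\Phi'|^2$ using Eq.~\eqref{eq:newphi}. On all of $X_{Lk}$ this gives
\begin{equation}\label{eq:final}
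 h_{Lk}-\delta'|\dd\Phi'|^2=H+\sum_eW_e|\dd F_e|^2+\sum_eW'_e|\dd\Phi_e|^2+\sum_c\rho_c|\dd G_c|^2,
\end{equation}
where
\[
 H=\sum_c\rho_cH'_c-\delta'E',\quad
 W_e=\sum_{c\ni e}\rho_cW_{c,e},\quad
 W'_e=\sum_{c\ni e}\rho_c\Bigl(W'_{c,e}-\frac{\delta'b_{c,e}}{2M}\Bigr).
\]
For small $\delta'>0$, the form $H$ is positive definite on $K$, and all $W_e$ and $W'_e$ are weights. Both families have multiplicity at most $20L$, by Eq.~\eqref{eq:sparse}. The family $(\rho_c)$ has $M^M$ members.

Apply Lemma~\ref{lem:glue}(b) to each of the three sums in Eq.~\eqref{eq:final}, each time with $H/3$. The right side has cost at most
\[
 2(60L+1)(q+2a)+4(3M^M+1)MC_0(8Ma)^\gamma+3\nu(4L-4).
\]
This is at most $122Lq+C_La^\gamma$, with $C_L$ depending only on $L$. A map $F'$ realizing the right side of Eq.~\eqref{eq:final} completes the model.
\end{proof}

\section{Conclusions and the $N$-level systems}\label{sec:main}
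Iterating the recursion and restricting to equal states gives the result for every number of levels.

\subsection{The $N$-level pure state space}
\begin{theorem}[Subquadratic Isometric Embedding]\label{thm:main}
There is an absolute constant $C$ such that, for every $N\ge2$, there are an integer $q\le CN^{1.74}$ and a $C^\infty$ embedding
\[
 \Psi_N:\PH\longrightarrow\R[\varepsilon]/(\varepsilon^q)
\]
whose image lies on the unit sphere centered at $1/N$ and whose induced metric is exactly $\frac{2N}{N-1}\FS$. In particular, $e(N)\le CN^{1.74}$.
\end{theorem}

\begin{proof}
Since $\gamma<1.74$, we can fix $L$ so large that $(65L)^\gamma\le L^{1.74}$.

\step{1}{Iteration}
Start from the model of type $(1,0)$ for $X_1$. Theorem~\ref{thm:recursion} gives models of type $(a_j,q_j)$ for $X_{L^j}$, with
\[
 a_j\le(65L)^j,\qquad q_{j+1}\le122Lq_j+C_L(65L)^{\gamma j}.
\]
As $(65L)^\gamma\ge122L+1$, induction gives $q_j\le C_L(65L)^{\gamma j}$. Choose $j$ with $L^{j-1}<N\le L^j$. Then
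\begin{equation}\label{eq:count}
 q_j+2a_j\le(C_L+2)L^{1.74j}\le(C_L+2)(LN)^{1.74}.
\end{equation}

\step{2}{Restriction to the diagonal}
Regard $\C^N$ as a subspace of $\C^{L^j}$. The map $[u]\mapsto[u,u]$ from $\PH$ to $X_{L^j}$ is well defined, smooth and injective, and it pulls $h_{L^j}$ back to $2\,\FS$. Composing the model with this map, we obtain on $\PH$
\[
 2\,\FS=|\dd F|^2+\delta|\dd\Phi|^2,
\]
with $\Phi$ injective. Thus $(F,\sqrt\delta\,\Phi)/\sqrt2$ is an injective isometric immersion of a compact manifold. It is therefore an isometric embedding into $\R^{q_j+2a_j}$.

\step{3}{Normalization}
For any small $\sigma>0$, Step 2 lets us write $\frac{2N}{N-1}\FS=|\dd F_0|^2+\sigma^2|\dd\Phi|^2$, where $F_0$ has $q_j+2a_j$ real components. Replace each component $f$ of $F_0$ by $\lambda^{-1}e^{\ii\lambda f}$, and call the result $F_1$. The injective map $(F_1,\sigma\Phi)$ induces the required metric. Its norm is constant, and is less than $1$ for small $\sigma$ and large $\lambda$.

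Append a constant coordinate to make the norm equal to $1$. Use the real components as the coefficients of $1,\varepsilon,\varepsilon^2,\dots$, and add $1/N$. This defines $\Psi_N$ with $q=2q_j+6a_j+1$, which is $O(N^{1.74})$ by Eq.~\eqref{eq:count}.
\end{proof}

\subsection{Physical significance of the order $N^2-1$}\label{sec:dyn}
The density embedding also turns every Liouville-von Neumann flow into an affine flow. A standard argument shows that this property requires the full dimension.

Suppose that a smooth embedding $\PH\to\R^q$ has this property. Its components and the constants then span a $U(N)$-invariant space of complex functions, of dimension at most $q+1$. Besides the constants, this space contains a non-trivial irreducible summand. The non-trivial summands of the functions on $\C\mathbb{P}^{N-1}$ are the spaces of harmonic polynomials of bidegree $(j,j)$ with $j\ge1$. Their dimensions are
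\[
 \frac{2j+N-1}{N-1}\binom{N+j-2}{j}^2\ge N^2-1 .
\]
Hence $q\ge N^2-1$. The order of $\mathcal{Q}_N$ is thus forced by linearity of the dynamics, and Theorem~\ref{thm:main} shows that it is not forced by the metric.

\section{Future Outlooks}
Three questions remain open.
\begin{enumerate}
 \item \textit{The True Exponent:} The lower bound of \cite{AK06} is linear, and we do not claim that $1.74$ is optimal. Sections~\ref{sec:contact} to \ref{sec:main} use the algebra only through Theorem~\ref{thm:exchange}. Exchange identities of length $O(d^{\gamma_0})$, for any $\gamma_0>1$, would give $e(N)\le N^{\gamma_0+o(1)}$ by the same proof. Appendix~\ref{app} gives an implication in the other direction.
 \item \textit{Small Systems:} The construction gives no useful estimate for the first $N$ with $e(N)<N^2-1$. In particular it does not decide the case of the qutrit.
 \item \textit{Algebraic Embeddings:} Our maps use partitions of unity. We do not know whether a subquadratic isometric embedding can be real analytic or algebraic.
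\end{enumerate}

\appendix
\section{The Gauss Equation and Composition Formulas}\label{app}
Let $\mathrm{sq}(n)$ be the least number of complex bilinear forms in $x,u\in\C^n$ whose squares sum to $(\sum_jx_j^2)(\sum_ju_j^2)$. Hrube\v{s} \cite{Hrubes} proved $\mathrm{sq}(n)=O(n^{1.62})$, and the preprint \cite[Theorem 35]{Ring} gives $\mathrm{sq}(n)\le n^{\sqrt2+o(1)}$. By the next lemma, an exponent below $\sqrt2$ in Eq.~\eqref{eq:main} would improve that bound as well.

\begin{lemma}
For every $n\ge1$ we have $\mathrm{sq}(n)\le4\,e(2n+1)$.
\end{lemma}

\begin{proof}
Let $\mathrm{II}$ be the second fundamental form, at one point, of an isometric embedding $\C\mathbb{P}^{2n}\to\R^q$. Identify the tangent space with $\C^n\oplus\C^n$. For $x,u\in\R^n$ put $X=(x,0)$ and $U=(0,u)$. The curvature tensor of $\FS$ satisfies $R(X,\ii X)U=-2|x|^2\,\ii U$. The Gauss equation therefore reads
\[
 2|x|^2|u|^2=\langle\mathrm{II}(X,U),\mathrm{II}(\ii X,\ii U)\rangle-\langle\mathrm{II}(X,\ii U),\mathrm{II}(\ii X,U)\rangle .
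\]
The right side is a sum of $2q$ products of two bilinear forms in $(x,u)$. Over $\C$, each product is a sum of two squares of bilinear forms.
\end{proof}

\end{document}
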